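# Adding densities: a short proof of the existence of normalized ground states for coupled Schrödinger systems with potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, He and Zhong proved that mass-subcritical coupled Schrödinger systems with attractive, possibly singular and non-radial potentials have positive ground states for all prescribed masses. Their proof rests on sharp decay and interaction estimates. We give a short proof that needs neither. We combine two states componentwise as $\sqrt{u_i^2+v_i^2}$. This adds the masses exactly and, by Hölder's inequality, strictly lowers the total energy whenever the states overlap. The argument also removes two restrictions on the exponents from the existence statement.

## 1. Introduction

Let $N\ge1$, $H=H^1(\mathbb R^N;\mathbb R^2)$ and $a=(a_1,a_2)$ with $a_1,a_2>0$. We look for $u\in H$ and $\lambda_1,\lambda_2\in\mathbb R$ such that

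$$
-\Delta u_i+V_iu_i+\lambda_iu_i=\partial_iG(u)\ \text{ in }\mathbb R^N,\qquad \int u_i^2=a_i\qquad(i=1,2).\tag{1}
$$

The hypotheses are those of Deng, He and Zhong [DHZ].

**(G)** The nonlinearity is
$$
G(s)=\sum_{j=1}^{\ell}\frac{\mu_j}{p_j}|s_1|^{p_j}+\sum_{j=1}^{m}\frac{\nu_j}{q_j}|s_2|^{q_j}+\sum_{j=1}^{n}\beta_j|s_1|^{r_{1,j}}|s_2|^{r_{2,j}},
$$
where $\ell,m,n\ge1$, all coefficients are positive and $r_{1,j},r_{2,j}>1$. All the *degrees* $p_j$, $q_j$, $r_{1,j}+r_{2,j}$ lie in $(2,2+4/N)$. We label the terms so that $p_1=\min_j p_j$ and $q_1=\min_j q_j$.

**(V)** For $i=1,2$, we have $V_i\le0$ and $V_i(x)\to0$ as $|x|\to\infty$. There are $\sigma\in[0,1)$ and $\tau\ge0$ such that
$$
\int|V_i|\varphi^2\le\sigma\|\nabla\varphi\|_2^2+\tau\|\varphi\|_2^2\qquad\text{for all }\varphi\in H^1(\mathbb R^N).
$$

For $N\ge3$ this includes Coulomb and subcritical Hardy potentials. In [DHZ] the inequality is written for those $\varphi$ that make its left side finite, and is used on all of $H^1$. For locally integrable $V_i$ the two forms are equivalent, by density and Fatou's lemma.

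Define
$$
M(u)=\big(\|u_1\|_2^2,\|u_2\|_2^2\big),\qquad Q(u)=\sum_{i=1}^2\int\big(|\nabla u_i|^2+V_iu_i^2\big),
$$
$$
J(u)=\tfrac12Q(u)-\int G(u),\qquad c=\inf\{J(u):u\in H,\ M(u)=a\}.
$$
The words *minimizer* and *minimizing sequence* always refer to this constrained problem. A *normalized ground state* is a solution of (1) with least energy $J$ among all solutions of (1).

**Theorem.** *Assume (G) and (V). For every $N\ge1$ and all $a_1,a_2>0$ the following hold.*

**(a)** *There is a minimizer $u$ with $u_1,u_2>0$ in $\mathbb R^N$. It is a normalized ground state of (1), with $\lambda_1,\lambda_2\ge0$.*

**(b)** *If $(N-2)(p_1-2)\le2$, then $\lambda_1>0$. If $(N-2)(q_1-2)\le2$, then $\lambda_2>0$. Both conditions hold automatically when $N\le4$.*

**(c)** *If $V_1,V_2$ are radial and nondecreasing in $|x|$, then $u$ can be chosen radial.*

### Previous results

In Lions' concentration-compactness method [L], the main task is to show that a minimizing sequence cannot split into distant pieces. With two independent constraints, the usual scaling argument for this does not apply in general.

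For $V_1=V_2=0$, Shibata [S] and Gou and Jeanjean [GJ] excluded splitting by means of Shibata's coupled rearrangement. That tool is not available for potentials without symmetry.

Ikoma and Miyamoto [IM] treated continuous potentials without symmetry, for $\ell=m=n=1$ and $r_{1,1}=r_{2,1}$, under the assumption
$$
p_1,q_1\le2+\frac2{N-2}\quad\text{if }N\ge5.\tag{2}
$$
They used decay estimates and interaction estimates of Bahri–Li type. They also showed that an argument of Lions suffices when $r_{1,1}=r_{2,1}\ge2$, a case that occurs only for $N=1$.

The most general result I know is [DHZ, Theorem 1.5]. It gives a positive normalized ground state with $\lambda_1,\lambda_2>0$ under (G), (V), (2) and the ordering condition
$$
r_{1,1}\le r_{1,j}\quad\text{and}\quad r_{2,1}\le r_{2,j}\qquad\text{for all }j.\tag{3}
$$
The radial case is [DHZ, Theorem 1.4]. The Theorem above contains both results.

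The proofs in [IM] and [DHZ] join two pieces $u$ and $v$ by forming $u+v(\cdot-Re_1)$ for large $R$ and renormalizing the masses. The gain in energy is exponentially small. To detect it, one must show that the pieces solve elliptic systems with the same positive multipliers, find their sharp decay rates, and expand the energy to the corresponding order.

### What is new

We place the two pieces on top of each other and add their *densities*. The gain in energy is then a pointwise inequality, valid for arbitrary $H^1$ functions (Lemma 1).

This lemma replaces Sections 5 and 6 and Appendices A–C of [DHZ], and it shortens the compactness argument as well. The existence of a minimizer is proved without Palais–Smale sequences, elliptic equations, rearrangements, the Brezis–Lieb lemma, continuity of $c$ in $a$, or a prior solution of the problem without potentials.

As a result, condition (3) disappears, and condition (2) is needed only for the strict sign of the multipliers.

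The individual tools are classical. The gradient inequality in Lemma 1 is the convexity of kinetic energy in the density, familiar from Thomas–Fermi–von Weizsäcker theory [BBL]. The cutting step in Section 4 is Lions' dichotomy construction, written with the IMS localization formula. Part (b) follows, as in [IM, DHZ], from a Liouville theorem, which we reprove by the test function method of Mitidieri and Pohozaev [MP].

## 2. Two standard facts

Let $I$ denote the functional $J$ with $V_1=V_2=0$. It is translation invariant, and $J\le I$. The letter $K$ denotes constants, and $\gamma$ runs over the degrees in (G). We have $G\in C^1(\mathbb R^2)$, with
$$
0\le G(s)\le K\sum_\gamma|s|^\gamma,\qquad|\nabla G(s)|\le K\sum_\gamma|s|^{\gamma-1}.
$$

**(F1) Coercivity and semicontinuity.** By (V), the quantity $Q(u)+(\tau+1)\|u\|_2^2$ is the square of an equivalent Hilbert norm on $H$. The Gagliardo–Nirenberg inequality states that
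$$
\|u\|_\gamma^\gamma\le K\|\nabla u\|_2^{\delta}\|u\|_2^{\gamma-\delta},\qquad\delta=\tfrac N2(\gamma-2)<2.
$$
Hence $c>-\infty$, and minimizing sequences are bounded in $H$.

If $(f^k)$ is bounded in $H$ and $f^k\to u$ in $L^2$, then $f^k\rightharpoonup u$ in $H$ and $f^k\to u$ in each $L^\gamma$. Therefore $\int G(f^k)\to\int G(u)$ and $J(u)\le\liminf J(f^k)$.

**(F2) Lions' lemma** [L, Part 2, Lemma I.1]. If $(h^k)$ is bounded in $H$ and $\sup_y\int_{B_1(y)}|h^k|^2\to0$, then $h^k\to0$ in $L^p$ for $2<p<2N/(N-2)_+$.

By Rellich's theorem, this has the following consequence. If $(h^k)$ is bounded in $H$ and $\int G(h^k)\not\to0$, then along a subsequence there are $y_k\in\mathbb R^N$ with $h^k(\cdot+y_k)\rightharpoonup v\ne0$.

## 3. Adding densities

For $s,t\in\mathbb R^2$ put
$$
s\oplus t=\Big(\sqrt{s_1^2+t_1^2},\ \sqrt{s_2^2+t_2^2}\Big),\qquad D(s,t)=G(s\oplus t)-G(s)-G(t).
$$
We apply these operations to functions pointwise.

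**Lemma 1.** *We have $D\ge0$, and $D(s,t)>0$ whenever $s\neq0$ and $t\ne0$. For all $u,v\in H$, the function $u\oplus v$ belongs to $H$ and*
$$
M(u\oplus v)=M(u)+M(v),\qquad J(u\oplus v)\le J(u)+J(v)-\int D(u,v).\tag{4}
$$

*Proof.* Each term of $G$ is a positive multiple of some $g(s)=|s_1|^{\alpha_1}|s_2|^{\alpha_2}$ with $\alpha_i\ge0$ and $\gamma=\alpha_1+\alpha_2>2$. Hölder's inequality for sums of two terms gives
$$
g(s)^{2/\gamma}+g(t)^{2/\gamma}\le(s_1^2+t_1^2)^{\alpha_1/\gamma}(s_2^2+t_2^2)^{\alpha_2/\gamma}=g(s\oplus t)^{2/\gamma}.
$$
For a pure power this is an identity. Since $\gamma/2>1$, it follows that $g(s\oplus t)\ge g(s)+g(t)$, with strict inequality if $g(s),g(t)>0$. Thus $D\ge0$.

Let $s,t\neq0$. If $s_it_i\ne0$ for some $i$, a pure power of the $i$-th variable gives strict inequality. Otherwise $s$ and $t$ lie on different coordinate axes, and a coupling term gives $g(s\oplus t)>0=g(s)+g(t)$.

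Finally, let $w=u\oplus v$. Since $w_i^2=u_i^2+v_i^2$, the masses and the potential energies add exactly. By the chain rule and the Cauchy–Schwarz inequality (see [LL, Theorems 6.17 and 7.8]), $w_i\in H^1$ and
$$
|\nabla w_i|^2=\frac{|u_i\nabla u_i+v_i\nabla v_i|^2}{u_i^2+v_i^2}\le|\nabla u_i|^2+|\nabla v_i|^2
$$
a.e. on $\{w_i>0\}$, while $\nabla w_i=0$ a.e. elsewhere. This proves (4). ∎

A first consequence is that missing mass costs energy.

**Lemma 2.** *If $u\in H$ satisfies $M(u)\le a$ componentwise and $M(u)\ne a$, then $J(u)>c$.*

*Proof.* Choose $\varphi\in H$ with $M(\varphi)=a-M(u)\neq0$. The dilation $\varphi^t(x)=t^{N/2}\varphi(tx)$ has the same masses, and
$$
I(\varphi^t)\le\frac{t^2}2\|\nabla\varphi\|_2^2-\frac{\mu_1}{p_1}t^{N(p_1-2)/2}\|\varphi_1\|_{p_1}^{p_1}-\frac{\nu_1}{q_1}t^{N(q_1-2)/2}\|\varphi_2\|_{q_1}^{q_1}.
$$
The last two exponents of $t$ are less than $2$, so $I(\varphi^t)<0$ for small $t>0$. By Lemma 1,
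$$
c\le J(u\oplus\varphi^t)\le J(u)+I(\varphi^t)<J(u).\qquad∎
$$

## 4. Existence of a minimizer

**Proposition 3.** *Let $(u^k)$ be a minimizing sequence with $u^k\rightharpoonup u$ in $H$. Then either $u$ is a minimizer, or $u=0$ and some other minimizing sequence has a nonzero weak limit.*

Minimizing sequences are bounded, so applying the proposition at most twice produces a minimizer.

*Proof.* We cut off the far part of $u^k$ and, unless it vanishes, move it back on top of the near part.

By Rellich's theorem, $u^k\to u$ in $L^2_{\rm loc}$ and $G(u^k)\to G(u)$ in $L^1_{\rm loc}$. After passing to a subsequence and relabelling, we may assume that
$$
\int_{|x|<2k}\Big(|u^k-u|^2+|G(u^k)-G(u)|\Big)\le\frac1k.\tag{5}
$$
Fix a smooth $\theta:\mathbb R^N\to[0,\pi/2]$ with $\theta=0$ for $|x|\le1$ and $\theta=\pi/2$ for $|x|\ge2$. Put
$$
\theta_k(x)=\theta(x/k),\qquad f^k=u^k\cos\theta_k,\qquad h^k=u^k\sin\theta_k.
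$$
The sequences $(f^k)$ and $(h^k)$ are bounded in $H$, and $M(f^k)+M(h^k)=a$. By (5), $f^k\to u$ in $L^2$. Direct computation gives
$$
J(f^k)+I(h^k)-J(u^k)=\frac12\int|\nabla\theta_k|^2|u^k|^2+\frac12\sum_i\int|V_i|(h_i^k)^2+\int\big(G(u^k)-G(f^k)-G(h^k)\big).
$$
The first term on the right is $O(k^{-2})$. The second tends to $0$, because $h^k=0$ for $|x|\le k$ and $V_i\to0$ at infinity. The last integrand vanishes outside $\{k<|x|<2k\}$ and is at most $G(u^k)$. By (5), its integral is at most $1/k+\int_{|x|>k}G(u)$. Hence
$$
J(f^k)+I(h^k)\le c+o(1).\tag{6}
$$

**Case 1: $\int G(h^k)\to0$.** Then $\liminf I(h^k)\ge0$, so (F1) and (6) give $J(u)\le c$. Since $M(u)\le a$, Lemma 2 forces $M(u)=a$. Thus $u$ is a minimizer.

**Case 2: $\int G(h^k)\not\to0$.** By (F2), along a subsequence,
$$
v^k:=h^k(\cdot+y_k)\rightharpoonup v\ne0.
$$
If $u\ne0$, we add a fixed vector to all the $y_k$ so that $|u||v|>0$ on a set of positive measure. This is possible because
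$$
\iint|u(x)|^2|v(x+y)|^2\,dx\,dy=\|u\|_2^2\|v\|_2^2>0.
$$
Passing to a further subsequence, we have $f^k\to u$ and $v^k\to v$ a.e.

The function $w^k=f^k\oplus v^k$ satisfies $M(w^k)=a$ exactly. Since $J(v^k)\le I(v^k)=I(h^k)$, Lemma 1 and (6) give
$$
c\le J(w^k)\le J(f^k)+J(v^k)-\int D(f^k,v^k)\le c+o(1)-\int D(f^k,v^k).\tag{7}
$$
As $D\ge0$, the sequence $(w^k)$ is minimizing and $\int D(f^k,v^k)\to0$. Fatou's lemma gives $D(u,v)=0$ a.e., so $|u||v|=0$ a.e. by Lemma 1. By our choice of the $y_k$, this forces $u=0$.

Finally, $(w^k)$ is bounded in $H$ and converges a.e., hence weakly, to $(|v_1|,|v_2|)\ne0$. ∎

## 5. Proof of the Theorem

**(a)** Let $u$ be a minimizer. By Lemma 1 we may replace it by $u\oplus0=(|u_1|,|u_2|)$, so assume $u_i\ge0$.

The functional $J$ is $C^1$ on $H$, and the derivatives of the two constraints at $u$ are independent. By the Lagrange multiplier rule, $u$ solves (1) weakly for some $\lambda_1,\lambda_2$. Every solution of (1) has energy at least $c$, so $u$ is a normalized ground state.

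By Lemma 2, $J(tu_1,u_2)>J(u)$ for $0<t<1$. Hence
$$
-\lambda_1a_1=\frac d{dt}J(tu_1,u_2)\Big|_{t=1}\le0.\tag{8}
$$
Thus $\lambda_1\ge0$, and likewise $\lambda_2\ge0$.

Since $V_i\le0$ and $\partial_iG(u)\ge0$, we have $-\Delta u_i+\lambda_iu_i\ge0$ in distributions. We apply the strong maximum principle [LL, Theorem 9.10]: a nonnegative, nonzero, locally integrable supersolution of $-\Delta+\lambda_i$ on $\mathbb R^N$ has a lower semicontinuous representative with a positive lower bound on each compact set. So $u_1,u_2>0$ in $\mathbb R^N$.

**(b)** By symmetry it suffices to treat $\lambda_1$. Put $b=p_1-1>1$ and $b'=b/(b-1)$. The hypothesis $(N-2)(p_1-2)\le2$ says exactly that $N\le2b'$.

Suppose $\lambda_1=0$. Then $-\Delta u_1\ge\mu_1u_1^b$ weakly. Choose $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. For $R\ge1$ let $\psi(x)=\zeta(x/R)^{2b'}$. Then $\psi\in C_c^2$, we have $|\Delta\psi|\le KR^{-2}\psi^{1/b}$, and $\Delta\psi$ vanishes outside $\{R\le|x|\le2R\}$. Testing with $\psi$ and using Hölder's inequality, we get
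$$
\mu_1\int u_1^b\psi\le\int u_1|\Delta\psi|\le KR^{N/b'-2}\Big(\int_{|x|\ge R}u_1^b\psi\Big)^{1/b}\le K\Big(\int_{|x|\ge R}u_1^b\psi\Big)^{1/b}.
$$
Since $b>1$, this bounds $\int u_1^b\psi$ independently of $R$, so $u_1\in L^b$. The right side therefore tends to $0$ as $R\to\infty$. This gives $u_1=0$, contradicting $a_1>0$.

**(c)** Let $u$ be a nonnegative minimizer, and replace each $u_i$ by its symmetric decreasing rearrangement $u_i^*$. This preserves the masses and the integrals of the pure powers, and $\|\nabla u_i^*\|_2\le\|\nabla u_i\|_2$ [LL, Lemma 7.17].

Apply the inequality $\int fg\le\int f^*g^*$ [LL, Theorem 3.4] to the pairs $(|V_i|,u_i^2)$ and $(u_1^{r_{1,j}},u_2^{r_{2,j}})$. Since $|V_i|^*=|V_i|$ a.e., the remaining terms of $J$ do not increase either. So $(u_1^*,u_2^*)$ is a radial nonnegative minimizer, and the proofs of (a) and (b) apply to it. ∎

## 6. Two by-products

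These are not needed for the Theorem. Both assume only (G) and (V). The first extends the compactness conclusion of [IM, Theorem 1.1] to the present setting.

**Corollary 4.** *If $V_1$ and $V_2$ are not both zero a.e., then every minimizing sequence has a subsequence converging in $H$.*

*Proof.* Pass to a subsequence with $u^k\rightharpoonup u$, and follow the proof of Proposition 3.

Suppose Case 2 occurs. Then $(|v_1|,|v_2|)$ is a nonzero weak limit of a minimizing sequence, hence a minimizer by Proposition 3. The proof of (a) shows that $|v_1|,|v_2|>0$ a.e. In (7) we discarded the nonnegative term
$$
I(v^k)-J(v^k)=\frac12\sum_i\int|V_i|(v_i^k)^2,
$$
which must therefore tend to $0$. Fatou's lemma gives $V_1=V_2=0$ a.e., a contradiction.

So Case 1 occurs, $u$ is a minimizer, and $u^k\to u$ in $L^2$. By (F1), $\int G(u^k)\to\int G(u)$, and hence $Q(u^k)\to Q(u)$. Weak convergence together with convergence of the Hilbert norms in (F1) gives $u^k\to u$ in $H$. ∎

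The second enlarges the range in (b) when $N\ge7$.

**Corollary 5.** *For a nonnegative minimizer, $\lambda_1>0$ also holds if $p_1<2+\frac4{N+2}$. The same is true for $\lambda_2$ and $q_1$.*

*Proof.* Suppose $\lambda_1=0$. The function $t\mapsto J(tu_1,u_2)$ is smooth near $1$. By (8), the pair $u^\varepsilon=(\sqrt{1-\varepsilon}\,u_1,u_2)$ therefore satisfies $J(u^\varepsilon)=c+O(\varepsilon^2)$.

The pair $z^\varepsilon(x)=\big(\varepsilon^{(N+2)/4}u_1(\sqrt\varepsilon\,x),0\big)$ has masses $(\varepsilon a_1,0)$, and $\|\nabla z^\varepsilon\|_2^2=\varepsilon^2\|\nabla u_1\|_2^2$. Lemma 1 gives
$$
c\le J(u^\varepsilon)+I(z^\varepsilon)\le c+O(\varepsilon^2)-\frac{\mu_1}{p_1}\|u_1\|_{p_1}^{p_1}\,\varepsilon^{1+(N+2)(p_1-2)/4}.
$$
The last exponent is less than $2$, so this fails for small $\varepsilon>0$. ∎
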